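# Monotone sets in step-2 Carnot groups of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the precisely monotone subsets of every step-2 Carnot group: up to boundary points, they are the sublevel sets of horizontally affine functions. No measurability is assumed. Morbidelli and Rigot proved this for measurable sets in rank 3, and left open both the higher-rank case and the need for measurability. We deduce a classification of monotone sets and of horizontally monotone functions, a characterization of the step-2 groups whose monotone sets are half-spaces, and a stability theorem.

## 1. Introduction

Let $G=\mathfrak g_1\oplus\mathfrak g_2$ be a step-2 Carnot algebra, viewed as a group with the law $x\cdot y=x+y+[x,y]$. Its *rank* is $\dim\mathfrak g_1$. A *horizontal line* is a curve $t\mapsto x\cdot(tv)$ with $v\in\mathfrak g_1\setminus\{0\}$.

A set $E\subset G$ is *precisely monotone* if $1_E$ is monotone on every horizontal line. It is *monotone* if it is Lebesgue measurable and, on almost every horizontal line, $1_E$ agrees almost everywhere with a monotone function. A function is *h-affine* if it is affine on every horizontal line. Sublevel sets of h-affine functions are precisely monotone.

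### Previous results

- Cheeger and Kleiner [CK] proved that the nontrivial precisely monotone subsets of the first Heisenberg group $\mathbb H$ are half-spaces, up to boundary points. This was extended to the higher Heisenberg groups by Naor and Young [NY], and to Métivier groups and $\mathbb H\times\mathbb R$ by Morbidelli [M].
- Le Donne, Morbidelli and Rigot [LMR] determined all h-affine functions in step 2. On the free group $\mathbb R^n\oplus\Lambda^2\mathbb R^n$ they form the $2^n$-dimensional space of polynomials
$$\phi(\theta,\omega)=\sum_{k\ge0}\big(\omega^k\wedge\eta_{n-2k}+\theta\wedge\omega^k\wedge\eta_{n-2k-1}\big)\in\Lambda^n\mathbb R^n\cong\mathbb R,\qquad \eta_j\in\Lambda^j\mathbb R^n .$$
- Morbidelli and Rigot [MR] proved that in rank 3 every *measurable* precisely monotone set is a sublevel set of an h-affine function, up to boundary points. They left open the case of higher rank and the question whether measurability can be dropped.
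- Rigot [Rig] proved that in step 2 every monotone set agrees almost everywhere with a precisely monotone set.

To my knowledge, these are the strongest earlier results on the classification problem.

### New results

**Theorem A.** *Let $G$ be any step-2 Carnot group, and let $E\subset G$ be precisely monotone with $E\ne\emptyset,G$. Then there is a nonconstant h-affine function $\phi$, unique up to a positive factor, such that*
$$\operatorname{Int}E=\{\phi<0\},\qquad \overline E=\{\phi\le0\}.$$
*In particular, $E$ is Lebesgue measurable.*

This settles both questions of [MR]. The restriction on the step cannot be dropped. The free Carnot group of step 3 and rank 2 contains precisely monotone sets whose boundary is not the zero set of an h-affine function; see [BL] and the introduction of [AL].

In the following corollaries $G$ is any step-2 Carnot group.

**Corollary 1.** *A set $E\subset G$ is monotone if and only if it agrees almost everywhere with $\{\phi<0\}$ for some h-affine, possibly constant, function $\phi$.*

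**Corollary 2.** *The following are equivalent.*

1. *Every precisely monotone set $E\neq\emptyset,G$ lies between an open half-space and its closure.*
2. *Every bilinear form $b:\mathfrak g_1\times\mathfrak g_2\to\mathbb R$ with $b(x,[x,y])=0$ for all $x,y\in\mathfrak g_1$ is zero.*

**Corollary 3.** *Let $u:G\to\mathbb R$ be monotone on every horizontal line. Then there are an h-affine function $\phi$ and a nondecreasing function $g:\mathbb R\to\mathbb R$ such that*
$$g(\phi(x)-)\le u(x)\le g(\phi(x)+)\qquad\text{for all }x\in G.$$
*If $u$ is continuous, one can take $g$ continuous, and then $u=g\circ\phi$.*

Corollary 4 in Section 6 shows that almost monotone sets are close to sublevel sets of h-affine functions.

### Method

We reduce Theorem A to a translation-invariant problem in a vector space. Let $W$ be a real vector space of finite dimension $N\ge3$, and put
$$M=\Lambda^2W,\qquad m=\dim M,\qquad D=\{u\wedge v:u,v\in W\}.$$
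A *$D$-line* is an affine line with direction in $D$. A set is *$D$-convex* if it meets every $D$-line in an interval. A function is *$D$-affine* if it is affine on every $D$-line; such functions are called "ext. one affine" in [BDS].

**Theorem B.** *Let $P,Q\subset M$ be disjoint, nonempty, open, $D$-convex sets with dense union. Then $P=\{\phi<0\}$ and $Q=\{\phi>0\}$ for a nonconstant $D$-affine function $\phi$.*

As in [MR], we first describe the boundary near one point and then globalize. Locally, we show that the boundary is the graph of a rational function in each direction from an open subset of $D$. This forces its irreducible equation to be $D$-affine (Section 3). We then propagate the equation along explicit flows (Section 4).

In Section 5 we identify the free step-2 group of rank $N-1$ with $M$ and apply Theorem B to $\operatorname{Int}E$ and $\operatorname{Int}E^c$. An amenability argument takes the place of measurability.

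We use the following published results on Carnot groups.

- **(CK)** [CK, Theorem 4.3]. A precisely monotone subset of $\mathbb H$ is empty, is all of $\mathbb H$, or lies between an open half-space and its closure. No measurability is assumed.
- **(L1)** [LMR, Theorem 3.2]. Every h-affine function on $\mathbb H$ is affine.
- **(L2)** [LMR, Theorem 1.4]. All h-affine functions on $G$ are affine if and only if condition 2 of Corollary 2 holds.
- **(R)** [Rig, Corollary 1.6 and the paragraph following it]. In step 2, every monotone set agrees almost everywhere with a precisely monotone set.

Of these, the existence part of Theorem A uses only (CK).

## 2. $D$-affine polynomials

A basis $(e_i)$ of $W$ gives a basis $(e_i\wedge e_j)_{i<j}$ of $M$ contained in $D$. A $D$-affine function is affine in each of the corresponding coordinates, so it is a polynomial. It is also affine on every coset of a linear subspace contained in $D$, such as $u\wedge W$. We write $\phi'(x)\in M^*$ for its differential.

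We use three standard facts.

- **(F1)** The common real zeros of two coprime polynomials in $k\geq 2$ variables form an algebraic set of dimension at most $k-2$, whose complement is connected (see [BCR] for the dimension theory). In particular, an irreducible polynomial that vanishes on a piece of smooth hypersurface divides every polynomial vanishing on that piece.
- **(F2)** A nonconstant polynomial of degree at most one in each variable is harmonic, so it has no local extremum.
- **(F3)** A polynomial on $M$ that vanishes on a nonempty relatively open subset of $D$ vanishes on $D$. To see this, compose it with $(u,v)\mapsto u\wedge v$. In particular, such a subset spans $M$.

For $\lambda\in M^*$ and $u\in W$, define $\lambda_u\in W^*$ by $\lambda_u(v)=\lambda(u\wedge v)$. If $\lambda\neq0$, the skew-symmetric map $u\mapsto\lambda_u$ has rank at least 2.

**Lemma 2.1.** *Let $\lambda,\mu\in M^*$ with $\lambda\ne0$. If $\lambda_u$ and $\mu_u$ are linearly dependent for every $u$, then $\mu\in\mathbb R\lambda$.*

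*Proof.* When $\lambda_u\ne0$, write $\mu_u=c(u)\lambda_u$. If $\lambda_u,\lambda_{u'}$ are independent, linearity gives $c(u)=c(u+u')=c(u')$. If they are nonzero and dependent, compare both with some $\lambda_{u''}$ independent of them. Thus $c$ is constant on the dense set $\{u:\lambda_u\ne0\}$, and $\mu=c\lambda$. ∎

**Lemma 2.2.** *Let $\phi$ be nonconstant and $D$-affine. Put $R=\{\phi'\ne0\}$ and $Z^*=\{\phi=0\}\cap R$. Then:*

1. *$\phi$ is irreducible;*
2. *the dense open set $R$ is connected;*
3. *the smooth hypersurface $Z^*$ is nonempty and connected.*

*Proof.* (1) Suppose $\phi=\phi_1\phi_2$ with both factors nonconstant. The two polynomials $(x,u,v)\mapsto\phi_i'(x)(u\wedge v)$ are nonzero, so they are simultaneously nonzero somewhere. Both factors are then nonconstant on the same $D$-line. On that line $\phi$ has degree at least 2, a contradiction.

(2) The partial derivatives of $\phi$ are $D$-affine. If one is a nonzero constant, then $R=M$. Otherwise the nonzero ones are irreducible by (1). If two of them are not proportional, (F1) shows that $R$ is connected.

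In the remaining case $\phi'(x)=\psi(x)\lambda$, with $\psi$ a nonconstant polynomial and $\lambda\in M^*\setminus\{0\}$ fixed. For $d\in D$ we have $0=\partial_d^2\phi=\lambda(d)\,\partial_d\psi$. By (F3), the vectors $d\in D$ with $\lambda(d)\ne0$ span $M$. Hence $\psi$ is constant, so this case does not occur.

(3) Let $y\in R$ and $\lambda=\phi'(y)$. The set $\{(u,v):\lambda(u\wedge v)=1\}$ is a bundle of affine spaces over $\{u:\lambda_u\ne0\}$. The base is the complement of a subspace of codimension at least 2, so the bundle is nonempty and connected. Hence so is
$$\Gamma_y=\{y-\phi(y)d:\ d\in D,\ \phi'(y)d=1\}.\tag{2.1}$$
For these $d$ we have $\phi(y+td)=\phi(y)+t$, so $\Gamma_y\subset Z^*$.

Let $\kappa(y)$ be the component of $Z^*$ containing $\Gamma_y$. Fix $d$ as in (2.1). For $x$ near $y$, the point $x-\phi(x)d/(\phi'(x)d)$ lies in $\Gamma_x$ and depends continuously on $x$. Thus $\kappa$ is locally constant, and by (2) it is constant. Since $\Gamma_y=\{y\}$ for $y\in Z^*$, the set $Z^*$ is connected. ∎

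**Lemma 2.3.** *Let $\phi,\psi$ be nonconstant and $D$-affine, with $\{\phi<0\}\subset\{\psi<0\}$. Then $\psi=a\phi+b$ for some $a>0$ and $b\in\mathbb R$. If the two sets are equal, then $b=0$.*

*Proof.* The slopes of $\phi$ and $\psi$ on a $D$-line cannot have opposite signs, since the line would then contain a point with $\phi<0<\psi$. So for all $x$ and $u$, the linear forms $\phi'(x)_u$ and $\psi'(x)_u$ have nonnegative product. They are therefore linearly dependent. By Lemma 2.1, $\psi'(x)\in\mathbb R\phi'(x)$ for $x\in Z^*$.

Since $Z^*$ is connected, $\psi$ equals a constant $b$ on it. By (F1), the irreducible polynomials $\psi-b$ and $\phi$ are proportional. The condition on slopes makes the factor positive. The last assertion follows because $\phi$ is surjective. ∎

## 3. The local equation

In Sections 3 and 4, $P$ and $Q$ are as in Theorem B, and $S=M\setminus(P\cup Q)$. The goal of this section is the following.

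**Proposition 3.1.** *There are a $D$-affine function $\phi$ and a point $x_*$ with $\phi(x_*)=0$ and $\phi'(x_*)\ne0$ such that, near $x_*$, the sets $P$ and $Q$ coincide with $\{\phi<0\}$ and $\{\phi>0\}$.*

### 3.1. A Lipschitz graph

**Lemma 3.2.** *We have $P=M\setminus\overline Q$ and $Q=M\setminus\overline P$. This remains true if one of $P,Q$ is allowed to be empty.*

*Proof.* Clearly $P\subset M\setminus\overline Q$. Let $x\notin\overline Q$, and choose a coordinate cube $x+(-2r,2r)^m$ disjoint from $Q$. The open set $P$ is dense in this cube.

A finite intersection of dense open sets is nonempty. So there is $h\in(-r,r)^m$ such that all the points $x+h+r\epsilon$, with $\epsilon\in\{\pm1\}^m$, lie in $P$. Convexity in each coordinate direction gives $x+h+[-r,r]^m\subset P$, and hence $x\in P$. The second identity is symmetric. ∎

Since $M$ is connected, $S\ne\emptyset$. Move from a point of $S$ to a point outside $S$ by changing one coordinate at a time. This gives $x_0\in S$ and $d_0\in D$ with $x_0+d_0\notin S$. After translating, and exchanging $P$ and $Q$ if necessary, we may assume that
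$$0\in S,\qquad d_0\in D\cap Q.$$

The next lemma is a Euclidean analogue of the cone properties in [CK, M].

**Lemma 3.3.** *There are an open convex cone $C\ni d_0$ and an open ball $B$ about $0$ such that*
$$x,y\in B,\quad y-x\in C\quad\Longrightarrow\quad x\in P\ \text{ or }\ y\in Q.\tag{3.1}$$

*Proof.* Fix a Euclidean norm on $M$, and $0<\varepsilon<|d_0|/2$ with $B(d_0,2\varepsilon)\subset Q$. Let $K=D\cap B(d_0,\varepsilon)$, and let $C$ be the interior of the convex cone generated by $K$.

If $d_0\notin C$, there is a nonzero linear form $\lambda$ with $\lambda\ge\lambda(d_0)$ on $K$. Then $(u,v)\mapsto\lambda(u\wedge v)$ has a local minimum, contrary to (F2). So $d_0\in C$.

Let $\rho=\varepsilon/7$ and $B=B(0,\rho)$. Suppose first that $x\in Q\cap B$, $y\in B$ and $y-x\in C$. Write $y-x=\sum_{i=1}^kt_id_i$ with $t_i\ge0$ and $d_i\in K$. Since $\langle d_i,d_0\rangle\ge|d_0|^2/2$ and $|d_i|\le3|d_0|/2$,
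$$\sum t_i\le \frac{2|y-x|}{|d_0|}<1,\qquad \sum t_i|d_i|\le3|y-x|<6\rho .$$
Thus all the points $x_j=x+\sum_{i=1}^{j}t_id_i$ have norm less than $\varepsilon$, and so $x_{j-1}+d_j\in B(d_0,2\varepsilon)\subset Q$. By $D$-convexity, $x_{j-1}\in Q$ implies $x_j\in Q$. Hence $y\in Q$.

Since $C$ is open, the same conclusion holds for $x\in\overline Q\cap B$. By Lemma 3.2, this is (3.1). ∎

Now fix **any** $d\in C\cap D$. It is nonzero, because $C$ lies in an open half-space bounded by $d_0^\perp$. Choose a basis $e_1,\dots,e_N$ of $W$ with $d=e_1\wedge e_2$. Let $M'$ be the span of the other vectors $e_i\wedge e_j$, with the Euclidean norm of these coordinates. Write points of $M$ as $sd+\xi$ with $\xi\in M'$.

There is $L>0$ such that $sd+\xi\in C$ whenever $s>L|\xi|$. Choose $s_0>0$ and an open coordinate box $U\subset M'$ centered at $0$ such that $L|\xi|<s_0/2$ on $U$ and $(-s_0,s_0)d+U\subset B$.

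Let $\xi\in U$. Applying (3.1) with one point equal to $0\in S$ shows that $sd+\xi$ lies in $Q$ for $L|\xi|<s<s_0$, and in $P$ for $-s_0<s<-L|\xi|$. By connectedness there is a point $f(\xi)d+\xi\in S$ with $|f(\xi)|\le L|\xi|$.

By (3.1), the difference of two points of $S\cap B$ never lies in $C$. So $f$ is $L$-Lipschitz, with $f(0)=0$. Moreover, for $\xi\in U$,
$$sd+\xi\in P\iff s<f(\xi),\qquad sd+\xi\in Q\iff s>f(\xi).\tag{3.2}$$
For $|s|<s_0$ this follows from (3.1). It then holds for all real $s$. Indeed, by $D$-convexity of $P$, the open set $\{sd+\xi:\xi\in U,\ s>f(\xi)\}$ misses $P$, so it lies in $Q$ by Lemma 3.2. The other side is symmetric.

We record the property of $f$ that drives the proof:
$$\eta\in M',\ \ \sigma d+\eta\in D\quad\Longrightarrow\quad t\mapsto f(\xi+t\eta)-\sigma t\ \text{ is monotone}\tag{3.3}$$
on the interval where $\xi+t\eta\in U$. Indeed, by (3.2), its strict superlevel and sublevel sets at height $c$ are the traces of $P$ and $Q$ on the line $t\mapsto(c+\sigma t)d+\xi+t\eta$. They are therefore intervals. So on every compact subinterval the function takes values between its endpoint values, and such a function is monotone.

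### 3.2. The graph is rational

**Lemma 3.4.** *For every $\xi\in U$ and every coordinate vector $\eta$ of $M'$, there are $\alpha,\gamma\in\mathbb R$ such that*
$$(1+\gamma t)\big(f(\xi+t\eta)-f(\xi)\big)=\alpha t\qquad\text{whenever }\xi+t\eta\in U.\tag{3.4}$$

*Proof.* Let $\Pi=\operatorname{span}(e_1,e_2)$.

*Step 1: affine directions.* Let $\eta=u\wedge w$ with $u\in\Pi\setminus\{0\}$ and $w\in\operatorname{span}(e_3,\dots,e_N)$. Write $d=u\wedge u'$. Then $\sigma d+\eta=u\wedge(\sigma u'+w)\in D$ for every $\sigma$.

Apply (3.3) with $\sigma$ equal to the slope of a chord of $t\mapsto f(\xi+t\eta)$. A monotone function with equal endpoint values is constant, so $f$ is affine in the direction $\eta$. This proves (3.4), with $\gamma=0$, for $\eta=e_1\wedge e_j$ and $\eta=e_2\wedge e_j$, $j\ge 3$.

*Step 2: a family of quadratic polynomials.* It remains to treat $\eta=e_j\wedge e_k$ with $3\le j<k$. For a $2\times2$ matrix $X$ with columns $X_1,X_2\in\Pi$, put
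$$F(X,z)=f(\xi+X_1\wedge e_j+X_2\wedge e_k+z\,e_j\wedge e_k).$$
This function is defined and $L$-Lipschitz on an open box about $(0,0)$.

By Step 1, $F(\cdot,z)$ is affine in every rank-one direction. It is therefore a polynomial of degree at most one in each entry, and no monomial contains two entries of the same row or column. Testing the direction with all entries equal to 1 shows that $X_{11}X_{22}$ and $X_{12}X_{21}$ have opposite coefficients. Thus
$$F(X,z)=a(z)+\langle b(z),X\rangle+c(z)\det X.$$
The coefficients are continuous in $z$, being fixed linear combinations of values of $F(\cdot,z)$.

For every $2\times2$ matrix $Y$,
$$(\det Y)\,d+Y_1\wedge e_j+Y_2\wedge e_k+e_j\wedge e_k=(e_j+Y_2)\wedge(e_k-Y_1)\in D.$$
By (3.3), the function $z\mapsto F(X+zY,z)-z\det Y$ is monotone.

Choose $\tau>0$ with $\tau^2>L(1+2\tau)$, and let $\mathcal Y=\{Y:|Y|<2\tau\}$. Choose $r>0$ so small that $F(X+zY,z)$ is defined and $|zc(z)|<1$ whenever $|X|<r$, $|z|<r$ and $Y\in\mathcal Y$. For such $X,Y$ and $0<|z|<r$, set
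$$H_{X,z}(Y)=\frac{F(X+zY,z)-F(X,0)}{z}-\det Y.$$
These are difference quotients of a monotone function, so
$$H_{X,z}\,H_{X,z'}\ge0\ \text{ on }\mathcal Y\qquad(0<|z|,|z'|<r).\tag{3.5}$$
Define the nondegenerate bilinear form $\beta$ by $\det(X+Y)=\det X+\beta(X,Y)+\det Y$. Then
$$H_{X,z}(Y)=-(1-zc(z))\det Y+c(z)\beta(X,Y)+\langle b(z),Y\rangle+\frac{F(X,z)-F(X,0)}z.\tag{3.6}$$

*Step 3: these polynomials are proportional.* Fix $X$ and $z$. As a polynomial in $Y$, $H_{X,z}$ has a quadratic part of rank 4. So it is irreducible and has exactly one critical point.

The Lipschitz bound gives $|H_{X,z}(Y)+\det Y|\le L(1+|Y|)<\tau^2$ on $\mathcal Y$. Hence $H_{X,z}$ has opposite signs at $Y=\operatorname{diag}(\tau,\pm\tau)$. Since $\mathcal Y$ minus a point is connected, $H_{X,z}$ has a noncritical zero in $\mathcal Y$. Near that zero it changes sign across a smooth hypersurface.

By (3.5), every $H_{X,z'}$ vanishes on this piece of hypersurface. By (F1), it is a constant multiple of $H_{X,z}$. Comparing quadratic parts, we conclude that the polynomial
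$$\frac{H_{X,z}}{1-zc(z)}$$
does not depend on $z$, for $0<|z|<r$.

Take its linear part in $Y$ for some $X\ne0$, and subtract its linear part for $X=0$. By (3.6), the quantity $\gamma=c(z)/(1-zc(z))$ is independent of $z$. The constant term for $X=0$ shows that
$$\alpha=\frac{F(0,z)-F(0,0)}{z(1-zc(z))}$$
is also independent of $z$. Since $1+\gamma z=1/(1-zc(z))$, this proves (3.4) for small $t$.

The point $\xi\in U$ was arbitrary, so $f$ is real analytic on every segment of $U$ with direction $\eta$. The identity (3.4) therefore extends to the whole interval. ∎

The next lemma is an elementary instance of the classical principle, going back to Hurwitz, that separately rational functions are rational.

**Lemma 3.5.** *Let $f$ be continuous on an open box centered at $0$, and suppose that (3.4) holds at every point in every coordinate direction. Then $A_1f=A_0$ on the box for some coprime polynomials $A_0,A_1$ with $A_1\neq0$.*

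*Proof.* By continuity, it suffices to show that $f$ agrees with a rational function on a dense open set. We use induction on the dimension, the case of dimension zero being trivial.

Write $f=f(x,t)$ and $h(x,t)=f(x,t)-f(x,0)$. Choose distinct nonzero $t_1,t_2$ in the range of $t$. By induction, $f(x,0)$ and $h_i(x)=h(x,t_i)$ are rational on a dense open set.

By (3.4), for each $x$ there are two possibilities. Either $h(x,\cdot)\equiv0$, or $h(x,t)\ne0$ for all $t\ne0$ and $t/h(x,t)$ is affine in $t$. If $h_1\equiv0$, then $h\equiv0$ and we are done. Otherwise $h_1\neq0$ on a dense open set. On that set, for $t\ne0$,
$$\frac{t}{h(x,t)}=\frac{t_2-t}{t_2-t_1}\,\frac{t_1}{h_1(x)}+\frac{t-t_1}{t_2-t_1}\,\frac{t_2}{h_2(x)}.$$
So $h$, and hence $f$, is rational on a dense open set. ∎

### 3.3. Proof of Proposition 3.1

For each $d\in C\cap D$, Lemmas 3.4 and 3.5 give a polynomial
$$\phi_d(sd+\xi)=A_1(\xi)s-A_0(\xi)$$
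that vanishes on a neighborhood of $0$ in $S$. It satisfies $\partial_d^2\phi_d=0$. It is irreducible, because it has degree one in $s$ and its coefficients $A_0,A_1$ are coprime.

Put $\phi=\phi_{d_0}$. Every neighborhood of $0$ in $S$ contains a piece of smooth hypersurface, namely the graph of $A_0/A_1$ over a small open set where $A_1\ne0$. By (F1), every $\phi_d$ is a nonzero constant multiple of $\phi$. Therefore $\partial_d^2\phi(x)=0$ for all $x\in M$ and all $d\in C\cap D$. For fixed $x$ this expression is a polynomial in $d$, so by (F3) it vanishes for all $d\in D$. Thus $\phi$ is $D$-affine.

Finally, take $d=d_0$ and choose $\xi_*\in U$ with $A_1(\xi_*)\ne0$. Changing the sign of $\phi$ if necessary, we may assume $A_1(\xi_*)>0$. Over $U$ we have $\phi=A_1(\xi)(s-f(\xi))$. By (3.2), the point $x_*=f(\xi_*)d_0+\xi_*$ has the required properties. ∎

## 4. Proof of Theorem B

Let $\phi$ and $x_*$ be given by Proposition 3.1, and let $R$ and $Z^*$ be as in Lemma 2.2. Let $\Omega$ be the open set of points near which $P$ and $Q$ coincide with $\{\phi<0\}$ and $\{\phi>0\}$. We know that $x_*\in\Omega\cap Z^*$, and we must show that $\Omega=M$.

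**Step 1.** *Let $O$ be open. If $\phi\le0$ on $P\cap O$ and $\phi\ge0$ on $Q\cap O$, then $O\subset\Omega$.*

By (F2), both inequalities are strict. Conversely, the open set $O\cap\{\phi<0\}$ misses $Q$, so it lies in $P$ by Lemma 3.2. Likewise $O\cap\{\phi>0\}\subset Q$.

**Step 2.** *Let $x\in\Omega\cap Z^*$, and let $\Lambda\subset D$ be a linear subspace on which $\phi'(x)$ is not identically zero. Then $x+\Lambda\subset\Omega$.*

Choose $d\in\Lambda$ with $\phi'(x)d\ne0$. For all $p$ in a small open neighborhood $O$ of $x$, the point
$$\hat p=p-\frac{\phi(p)}{\phi'(p)d}\,d$$
is a zero of $\phi$ lying in $\Omega$. Let $y\in p+\Lambda$, and put $\ell(t)=\hat p+t(y-\hat p)$. Since $y-\hat p\in D$, we have $\phi(\ell(t))=t\phi(y)$.

Suppose that $y\in P$ and $\phi(y)>0$. Because $\hat p\in\Omega$, we have $\ell(t)\in P$ for small $t<0$ and $\ell(t)\in Q$ for small $t>0$. But $\ell(1)\in P$, which contradicts the $D$-convexity of $P$.

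Hence $\phi\le0$ on $P\cap(O+\Lambda)$. In the same way $\phi\ge0$ on $Q\cap(O+\Lambda)$. Step 1 gives $O+\Lambda\subset\Omega$.

**Step 3.** *$Z^*\subset\Omega$.*

For $u,v,w\in W$, consider the polynomial vector field
$$\zeta(x)=\big[\phi'(x)(u\wedge w)\big]\,u\wedge v-\big[\phi'(x)(u\wedge v)\big]\,u\wedge w .$$
It takes values in $u\wedge W$ and satisfies $\phi'(x)\zeta(x)=0$. It is constant on each coset of $u\wedge W$, because $\phi$ is affine there. Its flow is therefore $x\mapsto x+t\zeta(x)$.

This flow consists of diffeomorphisms of $M$ that preserve $\phi$, so it preserves $Z^*$. It also preserves $\Omega\cap Z^*$: if $\zeta(x)\ne0$, then Step 2 applies with $\Lambda=u\wedge W$.

Fix $x\in Z^*$ and put $\lambda=\phi'(x)$. If $\mu\in M^*$ annihilates all the vectors $\zeta(x)$, then
$$\lambda_u(w)\mu_u(v)=\lambda_u(v)\mu_u(w)\qquad\text{for all }u,v,w.$$
By Lemma 2.1, $\mu\in\mathbb R\lambda$. So these vectors span $\ker\lambda=T_xZ^*$.

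Choose $m-1$ of the fields whose values at $x$ form a basis of $T_xZ^*$, and compose their flows. By the inverse function theorem, the orbit of $x$ under the group generated by all the flows contains a neighborhood of $x$ in $Z^*$. Thus all orbits in $Z^*$ are open. Since $Z^*$ is connected, it is a single orbit. This orbit contains $x_*\in\Omega$, so $Z^*\subset\Omega$.

**Step 4.** *$\Omega=M$.*

Let $y\in R$, and choose $d\in D$ with $\phi'(y)d=1$. Then $x=y-\phi(y)d$ lies in $Z^*$ and $\phi'(x)d=1$. Step 2 with $\Lambda=\mathbb Rd$ gives $y\in\Omega$. Since $R$ is dense and $P,Q$ are open, it follows that $\phi\le0$ on $P$ and $\phi\ge0$ on $Q$. Step 1 with $O=M$ completes the proof. ∎

## 5. Proof of Theorem A

### 5.1. The free group as a space of bivectors

Let $V=\mathfrak g_1$ and $n=\dim V\ge2$. The free step-2 group over $V$ is $\mathbb F=V\oplus\Lambda^2V$, with the law
$$(\theta,\omega)\cdot(\theta',\omega')=(\theta+\theta',\ \omega+\omega'+\theta\wedge\theta').$$
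Precise monotonicity is preserved by complements, by left translations, and by the dilations $\delta_r(\theta,\omega)=(r\theta,r^2\omega)$.

Put $W=\mathbb Re_0\oplus V$, and identify $\mathbb F$ with $M=\Lambda^2W$ by $(\theta,\omega)\mapsto e_0\wedge\theta+\omega$. Let $T_\theta\in GL(W)$ fix $V$ pointwise and send $e_0$ to $e_0+\theta$. For $x=(\theta,\omega)$, the group law becomes
$$x\cdot y=x+(\Lambda^2T_\theta)\,y .$$
So left translations are affine maps that permute the $D$-lines. In particular, horizontal lines are $D$-lines.

For each 2-plane $\Pi\subset V$, the subgroup $\Pi\oplus\Lambda^2\Pi=\Lambda^2(\mathbb Re_0\oplus\Pi)$ is a copy of $\mathbb H$. We call its left cosets *Heisenberg cosets*. They are 3-dimensional affine subspaces.

Every 2-plane of $W$ meets the hyperplane $V$ nontrivially. So every element of $D$ has the form $(ae_0+u)\wedge v$ with $u,v\in V$, and lies in one of these subgroups. By left translation,
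$$\text{every $D$-line is contained in a Heisenberg coset.}\tag{5.1}$$

Every $D$-affine function on $\mathbb F$ is h-affine. The converse follows from (5.1) and (L1).

**Lemma 5.1.** *If $E\subset\mathbb F$ is precisely monotone, then $\operatorname{Int}E$ is $D$-convex.*

*Proof.* Let $x,y\in\operatorname{Int}E$ with $y-x\in D\setminus\{0\}$. For all small $h\in M$, the points $x+h$ and $y+h$ lie in $\operatorname{Int}E$. By (5.1) they lie in a common Heisenberg coset $H$, and hence in the interior of $E\cap H$ relative to $H$. That relative interior is convex by (CK). Thus $[x,y]+h\subset E$ for all small $h$, which gives $[x,y]\subset\operatorname{Int}E$. ∎

### 5.2. The boundary is nowhere dense

Say that a set $A\subset\mathbb F$ *forces* a set $K$ if every precisely monotone set containing $A$ also contains $K$. The next lemma is in the spirit of Rickly's work on h-convex hulls of finite sets in step 2 [Ric].

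**Lemma 5.2.** *Every bounded subset of $\mathbb F$ is forced by a finite set.*

*Proof.* Let $\mathcal K$ be the class of sets forced by a finite set. It is closed under subsets, finite unions and left translations. It also contains every set forced by one of its members.

By (CK), the vertices of a tetrahedron in a Heisenberg coset force its relative interior. So $\mathcal K$ contains all bounded subsets of Heisenberg cosets. In particular, for a basis $v_1,\dots,v_n$ of $V$, it contains all bounded subsets of each line $\mathbb R\,v_i\wedge v_j$.

Let $K,K'\in\mathcal K$ with $K$ contained in the center $\Lambda^2V$, and let $A$ be a finite set forcing $K'$. Then $K\cdot A=\bigcup_{a\in A}a\cdot K$ belongs to $\mathcal K$. Also $k\cdot A$ forces $k\cdot K'$ for each $k\in K$. Hence $K\cdot K'\in\mathcal K$. It follows that $\mathcal K$ contains every bounded subset of $\Lambda^2V$.

Now consider the normal subgroups $N_i=\operatorname{span}(v_1,\dots,v_i)\oplus\Lambda^2V$. Suppose that $\mathcal K$ contains all bounded subsets of $N_{i-1}$, and hence of its cosets. A bounded subset of $N_i$ lies in a set $\{k\cdot(tv_i):k\in K,\ |t|\le r\}$ with $K\subset N_{i-1}$ bounded. This set is forced by $K\cdot(rv_i)\cup K\cdot(-rv_i)$, which belongs to $\mathcal K$. Induction up to $N_n=\mathbb F$ proves the lemma. ∎

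**Lemma 5.3.** *If $E\subset\mathbb F$ is precisely monotone, then $\operatorname{Int}E\cup\operatorname{Int}E^c$ is dense.*

*Proof.* We first construct a finite set $\Phi$, independent of $E$, that is never contained in $\partial E$.

Let $A$ be a finite set forcing a neighborhood of the identity. Write each $a\in A$ as a nonempty product $w_1\cdots w_k$ of elements of $V\setminus\{0\}$. Let $\mathcal P$ be the finite set of all pairs $(p,w)=(w_1\cdots w_{j-1},\,w_j)$ occurring in these products.

The group $\mathbb F$ is nilpotent, hence amenable as a discrete group. By Følner's criterion there is a finite nonempty set $\Phi\subset\mathbb F$ such that
$$\#\{x\in\Phi:\ xpwp^{-1}\notin\Phi\}<\frac{\#\Phi}{\#\mathcal P}\qquad\text{for all }(p,w)\in\mathcal P.\tag{5.2}$$

Fix $(p,w)\in\mathcal P$ and put $g=pwp^{-1}$, an element of infinite order. Call $x$ *bad* for $(p,w)$ if $1_E(xp)\ne1_E(xpw)$. The points $xg^kp=xpw^k$, $k\in\mathbb Z$, lie in order on a horizontal line. So each orbit $\{xg^k:k\in\mathbb Z\}$ contains at most one bad point.

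Each orbit meeting $\Phi$ has a last point in $\Phi$, and that point is counted in (5.2). Hence fewer than $\#\Phi/\#\mathcal P$ points of $\Phi$ are bad for $(p,w)$.

Consequently some $x\in\Phi$ is bad for no pair, and then $1_E(xa)=1_E(x)$ for all $a\in A$. Thus $xA\subset E$ or $xA\subset E^c$. By the choice of $A$, the point $x$ is interior to $E$ or to $E^c$.

Finally, given $y\in\mathbb F$ and $r>0$, apply this to the precisely monotone set $\delta_{1/r}(y^{-1}E)$. We obtain a point of $y\cdot\delta_r(\Phi)$ outside $\partial E$. These points tend to $y$ as $r\to0$. ∎

### 5.3. Conclusion

Let $\pi:\mathbb F\to G$ be the linear map that is the identity on $V$ and sends $u\wedge v$ to $[u,v]$. It is an open surjective group homomorphism. It maps horizontal lines affinely onto horizontal lines, and every horizontal line of $G$ arises in this way.

Let $E\subset G$ be as in Theorem A. Then $\widetilde E=\pi^{-1}(E)$ is precisely monotone. By Lemmas 5.1 and 5.3, the sets
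$$P=\operatorname{Int}\widetilde E,\qquad Q=\operatorname{Int}\widetilde E^c$$
are disjoint, open and $D$-convex, with dense union. If one were empty, the other would be all of $M$ by Lemma 3.2, contrary to $E\neq\emptyset,G$. So Theorem B gives a nonconstant $D$-affine function $\widetilde\phi$ with $P=\{\widetilde\phi<0\}$ and $Q=\{\widetilde\phi>0\}$.

For $k\in\ker\pi$ we have $P+k=P$. By Lemma 2.3, $\widetilde\phi(\cdot+k)=a\widetilde\phi$ for some $a>0$. Comparing terms of top degree gives $a=1$. Hence $\widetilde\phi=\phi\circ\pi$ for a nonconstant polynomial $\phi$ on $G$, which is h-affine because horizontal lines lift.

Since $\pi$ is continuous, open and surjective, we get $\operatorname{Int}E=\{\phi<0\}$ and $\operatorname{Int}E^c=\{\phi>0\}$. Therefore $\overline E=\{\phi\le0\}$. The set $E$ differs from its interior by a subset of the null set $\{\phi=0\}$, so it is measurable.

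The pullback to $\mathbb F$ of an h-affine function on $G$ is h-affine, hence $D$-affine. So **Lemma 2.3 holds for h-affine functions on $G$**. This gives uniqueness and completes the proof of Theorem A. ∎

## 6. Consequences

**Proof of Corollary 1.** Sublevel sets of h-affine functions are monotone, and by Fubini's theorem monotonicity is unaffected by changes on a null set. The converse follows from (R) and Theorem A. The constants $\phi=\pm1$ account for $\emptyset$ and $G$. ∎

**Proof of Corollary 2.** Condition 2 implies condition 1 by (L2) and Theorem A. Conversely, assume condition 1 and let $\phi$ be nonconstant and h-affine. Then $\phi$ is nonconstant on some horizontal line, so $\{\phi<0\}$ is an open precisely monotone set other than $\emptyset$ and $G$. It is therefore an open half-space. By Lemma 2.3, $\phi$ is affine. Now (L2) gives condition 2. ∎

**Proof of Corollary 3.** We may assume that $u$ is nonconstant. The sets $E_c=\{u\le c\}$ are precisely monotone and nested. By Theorem A and Lemma 2.3, there are a single nonconstant h-affine function $\phi$ and numbers $b_c$ such that
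$$\{\phi<b_c\}\subset E_c\subset\{\phi\le b_c\}\qquad\text{whenever }E_c\ne\emptyset,G.$$
If $u(y)<u(x)$, taking $c=u(y)$ gives $\phi(y)\le b_c\le\phi(x)$. Equivalently,
$$\phi(x)<\phi(y)\ \Longrightarrow\ u(x)\le u(y).$$
Choose a horizontal line $\ell$, affinely parametrized so that $\phi(\ell(t))=t$. Then $g=u\circ\ell$ has all the stated properties. ∎

### Stability

Fix a Euclidean structure on $G$ with $\mathfrak g_1\perp\mathfrak g_2$. Write $B_R$ for the ball of radius $R$ about $0$, and $|\cdot|$ also for Lebesgue measure. For a unit vector $v\in\mathfrak g_1$, let $N_v$ be its orthogonal complement in $G$. The map $(y,t)\mapsto y\cdot(tv)$ is a measure-preserving bijection from $N_v\times\mathbb R$ to $G$.

Following [CKN, NY], we measure the nonmonotonicity of a measurable set $E$ by
$$\mathrm{nm}_R(E,v)=\int_{N_v}\inf_I\big|\{t:\ y\cdot(tv)\in B_R,\ 1_E(y\cdot(tv))\ne1_I(t)\}\big|\,dy,$$
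where $I$ ranges over half-lines, $\emptyset$ and $\mathbb R$. Let $\mathrm{NM}_R(E)$ be the average of this quantity over all unit vectors $v\in\mathfrak g_1$.

The number $\mathrm{NM}_R(E)$ is nondecreasing in $R$, and it vanishes for all $R$ exactly when $E$ is monotone. It also satisfies
$$|\mathrm{NM}_R(E)-\mathrm{NM}_R(E')|\le|(E\triangle E')\cap B_R|.\tag{6.1}$$

**Corollary 4.** *For every $\varepsilon>0$ there is $R>1$ with the following property. If $E\subset G$ is measurable and $\mathrm{NM}_R(E)\le1/R$, then there is an h-affine function $\phi$ with $|(E\triangle\{\phi<0\})\cap B_1|<\varepsilon$.*

For Heisenberg groups, results of this kind are due to [CKN] and [NY]. The result of [CKN] is quantitative; the one here is obtained by compactness and gives no rate.

*Proof.* Suppose not. Then there are sets $E_k$ with $\mathrm{NM}_k(E_k)\le1/k$ for which the conclusion fails. Along a subsequence, $\mathrm{nm}_k(E_k,v)\to0$ for almost every $v$. In particular this holds for the vectors of some basis $v_1,\dots,v_n$ of $\mathfrak g_1$.

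Fix $R$. Comparing $E_k$ with a half-line on each line of direction $v_i$ gives, for $|t|\le1$ and large $k$,
$$\int_{B_R}|1_{E_k}(x\cdot(tv_i))-1_{E_k}(x)|\,dx\le C_R|t|+2\,\mathrm{nm}_k(E_k,v_i).$$
For small $\eta$, every $g\in B_\eta$ is a product of a fixed number of elements $tv_i$ with $|t|\le C\sqrt\eta$; one uses commutators to produce the $\mathfrak g_2$ component. Since right translations preserve measure,
$$\limsup_{k\to\infty}\ \sup_{g\in B_\eta}\int_{B_R}|1_{E_k}(xg)-1_{E_k}(x)|\,dx\le C'_R\sqrt\eta .$$

Thus $1_{E_k}$ is asymptotically within $C_R'\sqrt\eta$, in $L^1(B_R)$, of its group convolution with a smooth probability density supported in $B_\eta$. For fixed $\eta$ these convolutions are precompact by the Arzelà–Ascoli theorem. Hence a subsequence of $1_{E_k}$ converges in $L^1_{\rm loc}$ to some $1_E$.

By (6.1), $\mathrm{NM}_R(E)=0$ for all $R$, so $E$ is monotone. By Corollary 1, $E$ agrees almost everywhere with $\{\phi<0\}$ for some h-affine $\phi$. For large $k$ this contradicts the choice of $E_k$. ∎
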